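# Chimera death and stable amplitude chimeras in ecological networks with power-law coupling: exact results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown chimera death and amplitude chimeras in rings of Rosenzweig–MacArthur oscillators whose coupling decays with distance with exponent $s$. We analyze these patterns rigorously in large rings. The time averages of every solution obey a convex constraint, which asymptotically stable steady states saturate at strong coupling. It follows that chimera death with a macroscopic coherent domain exists for $s<1$ and is impossible for $s\ge1$. We find the length of the longest dead domain over all solutions, with sharp constants, for every $s\ge0$. For every $s>3$ and all couplings above an explicit value, we construct orbitally stable amplitude chimeras of small amplitude in all sufficiently large rings.

## I. Introduction

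In a chimera state, a network of identical oscillators divides into a coherent and an incoherent domain [1,2]. Zakharova, Kapeller and Schöll [3] identified two variants. In an *amplitude chimera*, the nodes share one period, and the incoherence lies in their amplitudes and centers of mass. In *chimera death*, the network is at rest, with neighboring nodes on the same steady branch in one domain and irregularly distributed between two branches in the other.

Dutta and Banerjee [4] observed such patterns in an ecological network. Banerjee, Dutta, Zakharova and Schöll [5] then let the dispersal rate decay as the power $-s$ of distance. In a ring of 101 patches they found chimera death for $s\lesssim3$ and amplitude chimeras for $s\gtrsim3$.

Later studies of power-law coupling [6,7] and of ecological chimeras [8] also rest on simulation. Numerical Floquet analysis of Stuart–Landau rings gives amplitude chimeras that are saddles in one setting [9] and stable in another [10]. For local diffusion, it is known that a humped prey isocline produces patchiness [11], and that an immobile species permits stable discontinuous steady states [12,13]. Those results concern stationary patterns and do not constrain oscillating or chaotic solutions. We know of no proof of which patterns in Ref. [5] persist in large rings, or of a stable amplitude chimera in this model.

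In this paper we prove three theorems. The first characterizes the sets of patches that can lose their vegetation, under arbitrary dynamics. The second places the boundary of chimera death at $s=1$, so that the states seen in Ref. [5] for $1\le s\lesssim3$ cannot keep a macroscopic coherent domain as the ring grows. The third constructs stable amplitude chimeras for $s>3$.

We borrow time averaging from population dynamics [14,15], error diffusion from image processing [16], and the idea of an amplitude equation from oscillator theory [17]. The value $s=1$ is also the familiar boundary of nonadditive interactions in one dimension [18].

## II. Coupling scheme

We take the model of Ref. [5] on a ring of $N=2P+1$ patches, with vegetation $V_i$ and herbivore density $H_i$:

$$
\dot V_i=\varphi(V_i)[g(V_i)-H_i],\qquad
\dot H_i=[\beta\varphi(V_i)-m]H_i-(\mathcal LH)_i. \tag{1}
$$

Here

$$
\varphi(V)=\frac{\alpha V}{V+B},\qquad g(V)=\frac r\alpha\Big(1-\frac VK\Big)(V+B),
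$$

all parameters are positive, and $K>B$. Dispersal is given by $\mathcal L=\sigma(I-W)$, where $W_{ii}=0$ and

$$
W_{i,i\pm j}=w_j=j^{-s}/\eta\quad(1\le j\le P),\qquad \eta=2\sum_{j=1}^Pj^{-s}.
$$

The inverse $G=(m+\mathcal L)^{-1}$ is a convolution. The kernel $mG$ is the law of a random walk with jump rate $\sigma$ and jump law $w$, stopped at an independent exponential time of rate $m$.

The *reference parameters* are those of Ref. [5]: $r=K=\beta=0.5$, $\alpha=1$, $B=0.16$, $m=0.2$. Below, $c$ and $C$ denote positive constants independent of $N$.

## III. Results

We begin with an isolated patch. The parabola $g$ peaks at $V_c=(K-B)/2$. Put

$$
H_0=g(0)=\frac{rB}{\alpha},\qquad H_c=g(V_c),\qquad m_H=\beta\varphi(V_c).
$$

The coexistence equilibrium $V^*$ solves $\beta\varphi(V^*)=m$. It undergoes a Hopf bifurcation at $m=m_H$, and the patch oscillates for $m<m_H$. We assume $m\le m_H$ throughout.

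For $0\le h\le H_c$, the upper solution of $g(V)=h$ is $U(h)=V_c+\sqrt{\alpha K(H_c-h)/r}$. The identity

$$
\beta rV(1-V/K)=\alpha\beta[g(V)-H_0]+\frac{\beta rB}{K}V \tag{2}
$$

shows that the herbivore production on this branch is

$$
\Pi(h):=\beta\varphi(U(h))\,h=\alpha\beta(h-H_0)+\frac{\beta rB}{K}U(h).
$$

Thus $\Pi$ is concave. The ratio $\Pi(h)/h$ decreases to $m_H$, with slope bounded away from zero.

We now turn to the network. A patch is *dead* if $V_i=0$ and *living* otherwise. A set $D$ *can die* if some solution with positive initial data has $V_i(t)\to0$ for all $i\in D$. A *two-branch state* is an asymptotically stable steady state in which every living patch has $V_i\ge V_c$.

For nonempty $D$, define the value of a convex program,

$$
E(D)=\max\Big\{\min_{i\in D}h_i:\ h\in[0,H_c]^N,\ (m+\mathcal L)h\le\Pi(h)\mathbf 1_{D^c}\Big\}. \tag{3}
$$

**Theorem 1.**

(a) If $D$ can die, then $E(D)\ge H_0$.

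(b) For each $\varepsilon>0$ there are $M,c>0$, independent of $s,\sigma,N,D$, with the following property. If $\sigma,N\ge M$ and $E(D)\ge H_0+\varepsilon$, then at least $2^{\lfloor c(N-|D|)\rfloor}$ two-branch states are dead on $D$. In each of them, every arc in $D^c$ longer than $1/c$ contains both dead and living patches.

*Proof of (a).* Solutions are bounded, since $\limsup V_i\le K$ and the time derivative of $\sum_i(\beta V_i+H_i)$ is at most $CN-m\sum_iH_i$.

Consider an ergodic invariant measure, with averages $\langle\cdot\rangle$. Put $h=\langle H\rangle$ and $p=(m+\mathcal L)h$. Averaging Eq. (1) gives

$$
p_i=\langle\beta\varphi(V_i)H_i\rangle=\langle\beta rV_i(1-V_i/K)\rangle .
$$

Each patch is either almost surely dead, so that $p_i=0$, or almost surely living. In the second case we use

$$
\frac{d}{dt}(V_i+B\ln V_i)=\alpha[g(V_i)-H_i]. \tag{4}
$$

Recurrence and Birkhoff's theorem give $h_i=\langle g(V_i)\rangle\le g(\langle V_i\rangle)$. Hence $h_i\le H_c$ and $\langle V_i\rangle\le U(h_i)$, and Eq. (2) yields $p_i\le\Pi(h_i)$. A positive maximum of $h$ cannot occur where $p_i=0$, so $h\le H_c$ everywhere.

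The constraints $0\le h\le H_c$ and $p\le\Pi(h)$ are convex. By ergodic decomposition they hold for every compactly supported invariant measure. Apply this to a limit of the time averages of a solution on which $D$ dies. Then $p=0$ on $D$. Since $V_i+B\ln V_i$ is bounded above, Eq. (4) gives $h_i\ge g(0)=H_0$ on $D$. ∎

Part (b) is proved in Appendix A. When $D$ is a long arc, it produces chimera death, with $D$ as the coherent domain.

Next we vary $s$. Let $L$ be the length of the longest arc that can die, and let $L_{\rm st}\le L$ be that of the longest dead arc in a two-branch state. Define

$$
\sigma_0=\frac{mH_0}{H_c-H_0}=\frac{4mKB}{(K-B)^2},\qquad
\nu_0=1-\frac{mK}{\alpha\beta(K-B)}.
$$

For $s>1$, put $\gamma=\min(s-1,2)$ and introduce the dispersal length

$$
\xi=\begin{cases}
\Big[\dfrac{\pi\sigma}{2\zeta(s)\Gamma(s)\sin(\pi\gamma/2)}\Big]^{1/\gamma},&1<s<3,\\[2mm]
[\sigma\ln\sigma/(4\zeta(3))]^{1/2},&s=3,\\[1mm]
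[\sigma\zeta(s-2)/(2\zeta(s))]^{1/2},&s>3.
\end{cases}
$$

**Theorem 2.** Let $m<m_H$.

(a) No patch can die if $\sigma<\sigma_0$. At any fixed $\sigma$, $L=o(N)$ for $s=1$, and $L$ is bounded in $N$ for $s>1$. The same two bounds hold for arcs of living patches in two-branch states.

(b) Both $L$ and $L_{\rm st}$ satisfy

$$
\frac LN\to\nu_0\ \ (s<1),\qquad
\sigma\Big(1-\frac{\ln L}{\ln N}\Big)\to\sigma_0\ \ (s=1),\qquad
\frac L\xi\to\Lambda_\gamma\ \ (s>1).
$$

For $s\le1$ we take the upper or lower limit $N\to\infty$ and then let $\sigma\to\infty$. For $s>1$ we let $\sigma\to\infty$ and $N/\xi\to\infty$. The constant $\Lambda_\gamma\in(0,\infty)$ is defined by Eq. (B3). For $s\ge3$ it is explicit:

$$
\Lambda_2=\frac2{\sqrt m}\operatorname{arcosh}\frac{H_e}{H_0},\qquad
\int_{H_e}^{H_c}\Pi(h)\,dh=\frac m2(H_c^2-H_0^2). \tag{5}
$$

The proof is in Appendix B, where the lower bounds are realized by the states of Theorem 1(b). So for $s<1$ and large fixed $\sigma$, stable chimera death exists in all large rings, with any dead-arc fraction below $\nu_0$. For $s\ge1$, no two-branch state has a macroscopic coherent domain on either branch.

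At the reference parameters, these formulas give $\nu_0=7/17$, $\sigma_0\approx0.554$ and $\Lambda_2\approx2.33$.

For $s>1$, a long living arc cannot rest on the upper branch, but it can oscillate. To show this, we use $m$ as a bifurcation parameter and put

$$
\sigma_1(s)=\frac{2\alpha\beta\,\zeta(s)K(K+2B)}{K^2-B^2},\qquad
a'=\frac{r(K^2-B^2)}{2\alpha\beta KB}.
$$

**Theorem 3.** Let $s>3$, $\sigma>\sigma_1(s)$ and $0<\nu<1$. There are an integer $b\ge2$ and $c>0$ such that the following holds for every $\delta>0$ and all sufficiently large $N$.

Put $n=\lfloor\nu N\rfloor$. Let $D\subset\{n+1,\dots,N\}$ contain $n+1$ and $N$, with arbitrary spacings in $[b,2b]$ between successive elements. Then there is an open interval of mortalities, within $\delta/n^2$ of

$$
m_H-\frac{\pi^2\xi^2}{a'n^2},
$$

on which Eq. (1) has an exponentially orbitally stable periodic orbit with these properties.

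(i) For some amplitude $\epsilon>0$ and constants $H_i^0$,

$$
|H_i(t)-H_i^0-\epsilon S_i\cos\omega t|\le\delta\epsilon,
$$

where $S_i=\sin(\pi i/n)$ for $i\le n$ and $S_i=0$ for $i>n$.

(ii) The center of mass $\langle V_i\rangle$ is zero on $D$ and exceeds $V_c+c$ at every other patch $i>n$. It is within $\delta$ of $V_c$ for $\delta n\le i\le(1-\delta)n$.

The proof is in Appendix C. These are the features used in Ref. [5] to identify an amplitude chimera. All patches share one period, and the coherent domain oscillates in phase with a smooth amplitude. In the incoherent domain, the amplitudes are much smaller and the centers of mass jump in any one of exponentially many prescribed orders.

With the reference values of $r,K,\alpha,\beta,B$, we have $m_H=17/66$ and $\sigma_1(s)<2.2$ for every $s>3$. The theorem therefore applies at moderate coupling.

## IV. Conclusion

We have shown that macroscopic chimera death on the two steady branches requires $s<1$, and that at strong coupling it occurs for every such $s$. No oscillating or chaotic solution supports a dead domain asymptotically longer than those of stable steady states. For $s>3$, amplitude chimeras occur as attractors of arbitrarily large rings.

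The amplitude chimeras constructed here lie near their onset, in an interval of $m$ that may depend on $N$ and $D$. We have not continued them to the large amplitudes seen at $m=0.2$, and we do not claim that $s>3$ is necessary for them. Basin sizes also remain open.

## Appendix A: Stable steady states

**Linearization.** Consider a steady state with $H>0$. The vegetation of each dead patch contributes the eigenvalue $\alpha(H_0-H_i)/B$. For the remaining variables, put $y_i=\delta H_i$ and, on living patches, $x_i=(\beta H_i\varphi'/\varphi)^{1/2}\delta V_i$. Their Jacobian $J$ is given by

$$
\dot x=Ax-\Omega y,\qquad \dot y=\Omega x-\mathcal My. \tag{A1}
$$

Here $A$ and $\Omega$ are diagonal and supported on living patches, with $a_i=\varphi g'$ and $\Omega_i^2=\beta H_i\varphi\varphi'$ evaluated at $V_i$. The matrix $\mathcal M=\mathcal L-\operatorname{diag}(\beta\varphi(V_i)-m)$ is symmetric and satisfies $\mathcal MH=0$. For $v=(x,y)$, therefore,

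$$
\operatorname{Re}\langle v,Jv\rangle=\sum_ia_i|x_i|^2-\langle y,\mathcal My\rangle,\qquad
\langle y,\mathcal My\rangle=\frac\sigma2\sum_{i,j}W_{ij}H_iH_j\Big|\frac{y_i}{H_i}-\frac{y_j}{H_j}\Big|^2. \tag{A2}
$$

Suppose that all living patches have $V_i>V_c$, so that $a_i<0$. An eigenvector with $\operatorname{Re}\lambda\ge0$ must have $x=0$ and $y\propto H$. Then $\Omega y=0$ forces $y=0$. Such a state is thus asymptotically stable if $H_i>H_0$ on its dead patches.

**Comparison.** Let $\chi\in\{0,1\}^N$. Suppose that $0\le h^-\le h^+\le H_c$ are a subsolution and a supersolution of

$$
(m+\mathcal L)H=\chi\Pi(H). \tag{A3}
$$

The vector field $\chi\Pi(H)-(m+\mathcal L)H$ points weakly into the box $[h^-,h^+]$, so Brouwer's theorem gives a solution there. Setting $V_i=\chi_iU(H_i)$ gives a steady state.

**Maximal profile.** Among the maximizers in Eq. (3), choose one with the largest sum, and put $p=(m+\mathcal L)h$. Raising $h_i$ lowers every other $p_j$. So at each patch, either the constraint is tight or $h_i=H_c$, and the latter implies $p_i\ge mH_c$. Consequently

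$$
p=0\ \text{on }D,\qquad mh\le p\le\Pi(h)\ \text{on }D^c,\qquad \min_ih_i=E(D). \tag{A4}
$$

The last equality holds because $\mathcal Lh\ge0$ on $D^c$, so a minimum there forces $h$ to be constant.

**Proof of Theorem 1(b).** Take the profile (A4), and choose $\delta>0$ with $(1-2\delta)(H_0+\varepsilon)>H_0$. Put $k=(1-\delta)h$ and $f=(1-\delta)p$. Since $\Pi(h)/h$ decreases strictly,

$$
c_1\le f_i\le\Pi(k_i)-c_1\quad\text{on }D^c,
$$

with $c_1>0$ depending only on $\varepsilon$ and the local parameters.

We choose $\chi_1,\dots,\chi_N$ in order, with $\chi=0$ on $D$. Let $\Sigma$ be the running sum of the errors $d_i=\chi_i\Pi(k_i)-f_i$, and let $\bar\Pi=\max\Pi$. On $D^c$, choose $\chi_i$ freely if $|\Sigma|\le\bar\Pi$. Otherwise choose it so that $d_i$ has the sign opposite to $\Sigma$.

Then $|\Sigma|\le2\bar\Pi$ at all steps. Because $|d_i|\ge c_1$ on $D^c$, runs of forced choices and runs of equal symbols there have bounded length. This gives the stated number and structure of patterns.

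Put $z=G[\chi\Pi(k)]$, so that $z-k=Gd$. Write $\mathrm{TV}(G)=\sum_j|G(j+1)-G(j)|$. Summation by parts gives

$$
\|z-k\|_\infty\le2\bar\Pi\,[\mathrm{TV}(G)+\max G]\le C[\mathrm{TV}(G)+1/N].
$$

We bound $\mathrm{TV}(G)$ in two ways.

- The identities $(m+\sigma)G=I+\sigma WG$ and the bound $\mathrm{TV}(W)\le4w_1$ give $\mathrm{TV}(G)\le2/\sigma+4w_1/m$.
- The kernel $e^{-t\mathcal L}$ has as a convolution factor the nearest-neighbor walk of rate $2\sigma w_1$. On $\mathbb Z$, the law of that walk is unimodal with maximum at most $(2\sigma w_1t)^{-1/2}$. Integrating against $e^{-mt}$ gives $\mathrm{TV}(G)\le C(\sigma w_1)^{-1/2}$.

Together these give $\|z-k\|_\infty\le C(\sigma^{-1/3}+1/N)$, uniformly in $s$.

Finally, $h^\pm=(1\pm\delta)z$ satisfy $(m+\mathcal L)h^\pm=(1\pm\delta)\chi\Pi(k)$. The inequalities

$$
\Pi((1+\delta)k)<(1+\delta)\Pi(k),\qquad \Pi((1-\delta)k)>(1-\delta)\Pi(k)
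$$

hold with a uniform margin. For large $\sigma$ and $N$, therefore, $h^+$ and $h^-$ are a supersolution and a subsolution of Eq. (A3), with $H_0<h^-\le h^+<H_c$. The steady state between them is stable by Eq. (A2). ∎

## Appendix B: Proof of Theorem 2

**Part (a).** Put $\kappa(D)=|D|^{-1}\sum_{i\in D,\,j\notin D}W_{ij}\le1$. If $D$ can die, the profile (A4) lies in $[H_0,H_c]$. Summing $(m+\mathcal L)h=0$ over $D$ gives

$$
\sigma\kappa(D)\ge\sigma_0. \tag{B1}
$$

A two-branch state has $H>0$, since herbivore-free states are unstable. On a living arc $I$ it satisfies $(\mathcal LH)_i/H_i\ge m_H-m$. When this is summed over $I$, each interior pair contributes $\sigma W_{ij}(2-H_i/H_j-H_j/H_i)\le0$. Hence $\sigma\kappa(I)\ge m_H-m$.

An arc of length $l$ has

$$
\kappa\le2\sum_{j=1}^Pw_j\min(j/l,1). \tag{B2}
$$

For $s>1$ this tends to zero as $l\to\infty$, uniformly in $N$. For $s=1$ it is at most $[1+\ln_+(P/l)]/\ln P$. Part (a) follows.

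**Part (b), $s<1$.** Here $Nw_P\ge1-s$. Evaluating $\mathcal Lh$ at a maximum and at a minimum of $h$ gives

$$
\max h-\min h\le\frac{2\|\mathcal Lh\|_\infty}{\sigma(1-s)}.
$$

If an arc of length $L$ can die, the profile (A4) is therefore within $O(1/\sigma)$ of its mean $\bar h\ge H_0$. Since $\sum p_i=mN\bar h$, we obtain, as $\sigma\to\infty$,

$$
1-\frac LN\ge\frac{m\bar h}{\Pi(\bar h)}-o(1)\ge\frac{mH_0}{\Pi(H_0)}-o(1)=1-\nu_0-o(1).
$$

Conversely, let $\nu<\nu_0$, and choose $h_1\in(H_0,H_c)$ with $(1-\nu)\Pi(h_1)>mh_1$. Let $D$ be an arc of length $\lfloor\nu N\rfloor$. Take $p$ zero on $D$ and constant elsewhere, with mean $mh_1$. Then $Gp=h_1+O(1/\sigma)$ is feasible in Eq. (3) for large $\sigma$, and Theorem 1(b) applies.

**Part (b), $s=1$.** Equations (B1) and (B2) give $\limsup\ln L/\ln N\le1-\sigma_0/\sigma$ for $\sigma\ge\sigma_0$.

Conversely, let $D$ be an arc of length $l=\lfloor N^\vartheta\rfloor$, with $0<\vartheta<1$. Let $\psi$ equal $1$ on $D$ and fall linearly to $0$ over the next $l$ patches on each side. Jumps of length at most $l$ contribute $O(1/\ln N)$ to $(I-W)\psi$. Longer jumps have total weight $1-\vartheta+o(1)$, and those landing in the support of $\psi$ have weight $O(1/\ln N)$. Thus $(I-W)\psi=(1-\vartheta)\psi+o(1)$ uniformly.

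Put $u=H_c-H_0-\varepsilon$ and $h=H_c-u\psi$. Then

$$
(m+\mathcal L)h=mh-\sigma(1-\vartheta)u\psi+o(1).
$$

Since $m<m_H$, this profile is feasible for large $N$ whenever $\sigma(1-\vartheta)>m(H_0+\varepsilon)/u$. Apply Theorem 1(b) for $\sigma\ge M$, and then let $\varepsilon\to0$.

**Part (b), $s>1$.** The length $\xi$ is chosen so that

$$
2\sigma\sum_{j=1}^Pw_j[1-\cos(kj/\xi)]\to|k|^\gamma.
$$

For $s<3$ this follows from $\int_0^\infty(1-\cos t)t^{-s}dt=\pi/[2\Gamma(s)\sin(\pi\gamma/2)]$. For $s\ge3$ it follows from the second moment, truncated at $\xi$. The omitted jumps $j>P$ have vanishing total rate, because $N/\xi\to\infty$.

By Lévy's continuity theorem, the stopped walk, lifted to $\mathbb Z$ and divided by $\xi$, converges in law. The limit has density $m\mathcal G$, where $\widehat{\mathcal G}(k)=(m+|k|^\gamma)^{-1}$.

Let $\mathcal K$ be the compact convex set $\{(h,p):H_0\le h\le H_c,\ 0\le p\le\Pi(h)\}$. Define, over intervals $I\subset\mathbb R$,

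$$
\Lambda_\gamma=\sup\{|I|:\ \exists\,p\in L^\infty(\mathbb R),\ p=0\text{ on }I,\ (\mathcal G*p,p)\in\mathcal K\text{ a.e.}\}. \tag{B3}
$$

This is finite, because $H_0\le\bar\Pi\int_{|X|>|I|/2}\mathcal G$. It is positive, because one may take $p=m(H_0+H_c)/2$ outside a short interval.

*Upper bound.* Extend the profiles (A4) periodically, and view them as step functions of $X=i/\xi$. Pass to weak-$*$ limits. The relation $h=Gp$ becomes $h=\mathcal G*p$, and convexity keeps the limit in $\mathcal K$. Hence $\limsup L/\xi\le\Lambda_\gamma$.

*Lower bound.* Take $(h,p)$ as in Eq. (B3). The function $h$ cannot equal $H_0$ on a subinterval of $I$. If it did, then on that subinterval

$$
mH_0=c_\gamma\int[h(Y)-H_0]\,|X-Y|^{-1-\gamma}dY,
$$

with $c_\gamma>0$ for $\gamma<2$ and a zero right side for $\gamma=2$. The right side is either zero or strictly convex in $X$, a contradiction.

Convolve with a smooth probability density that is positive exactly on $(-\delta,\delta)$. The result $(h_1,p_1)$ is Lipschitz and takes values in $\mathcal K$. On a closed interval $I_1$ of length $|I|-2\delta$, it has $p_1=0$ and $h_1>H_0$. Choose $\delta'>0$ with $(1-\delta')\min_{I_1}h_1>H_0$, and set

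$$
(h_2,p_2)=(1-\delta')\big[\psi\,(h_1,p_1)+(1-\psi)(H_c,mH_c)\big].
$$

Here $\psi$ is a smooth compactly supported cutoff equal to $1$ on $I$. The inequalities $h_2<H_c$ and $p_2<\Pi(h_2)$ have margins independent of $\psi$. If $\psi$ varies slowly enough, $\mathcal G*p_2$ is as close to $h_2$ as we wish, uniformly.

Place $p_i=p_2(i/\xi)$ on the ring. Since $p_2$ is Lipschitz and constant outside a compact set, $(Gp)_i-(\mathcal G*p_2)(i/\xi)\to0$ uniformly. Thus $Gp$ is feasible for the arc $\xi I_1$, where it exceeds $H_0$ by a fixed amount. Theorem 1(b) gives $\liminf L_{\rm st}/\xi\ge|I|-2\delta$.

*The constant for $\gamma=2$.* Now $-h''+mh=p$. By convexity we may take $I$ centered at $0$ and $h$ even. On $I$, $h=h(0)\cosh(\sqrt mX)$ with $h(0)\ge H_0$. Let $h_e$ be its value at the edge of $I$.

Beyond the edge, while $h'>0$, we have $(h'^2/2)'\ge-[\Pi(h)-mh]h'$. Since $h\le H_c$,

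$$
\frac m2[h_e^2-h(0)^2]\le\int_{h_e}^{H_c}[\Pi(h)-mh]\,dh.
$$

At fixed $|I|$, lowering $h(0)$ to $H_0$ preserves this inequality. It then says $h_e\le H_e$. Equality is attained by taking $p=\Pi(h)$ until $h$ reaches $H_c$ with zero slope, and $p=mH_c$ thereafter. This proves Eq. (5). ∎

## Appendix C: Proof of Theorem 3

Write $\mathcal C=\{1,\dots,n\}$ and $\mathcal I=\{n+1,\dots,N\}$. Put

$$
\mu=m_H-m=\tau/n^2,\qquad 0\le\tau\le2\tau_c,\qquad \tau_c=\pi^2\xi^2/a'.
$$

Limits are taken along arbitrary sequences of $N$ and $D$ with $\tau$ convergent, so the conclusions are uniform. Vector norms are Euclidean unless marked. We work on the invariant face $V=0$ on $D$ until the last step.

**Step 1: a steady state at $\mu=0$.** Let $u_0=H_c-H_0$ and

$$
\lambda_0=\frac{\Pi(H_0)-m_HH_0}{u_0}=\frac{4\alpha\beta B^2}{K^2-B^2}.
$$

Concavity gives $\Pi(h)\ge m_Hh+\lambda_0(H_c-h)$ on $[H_0,H_c]$.

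Let $G_0=(\lambda_0+\mathcal L)^{-1}$. The symbol of $\mathcal L$ is at least $\sigma(1-\cos k)/\zeta(s)$, so

$$
g_0:=G_0(0)=\max G_0\le[\lambda_0^2+2\lambda_0\sigma/\zeta(s)]^{-1/2}+o(1).
$$

The assumption $\sigma>\sigma_1(s)$ therefore gives $u_0/g_0>\Pi(H_0)+c$.

Take $u_1$ slightly below $u_0$, and set $u=(u_1/g_0)G_0\mathbf 1_D$. At most one point of $D$ lies at distance less than $b/2$ from a given patch. Chebyshev's inequality then gives $u\le u_1+Cb^{-2}$, while $u\ge u_1$ on $D$. Fix $b$ so large that $u\le(u_0+u_1)/2$.

For $h=H_c-u$ we have

$$
(m_H+\mathcal L)h=m_Hh+\lambda_0u-(u_1/g_0)\mathbf 1_D.
$$

Off $D$ this is at most $\Pi(h)$. On $D$ it is close to $\Pi(H_0)-u_0/g_0<0$. So $h$ is a subsolution of Eq. (A3) with $\chi=\mathbf 1_{D^c}$, and $H_c$ is a supersolution. We obtain a steady state with $H\ge H_0+c$ and $V_i\ge V_c$ off $D$.

**Step 2: estimates.** Consider any steady state with dead set $D$, with $H\ge H_0+c$, and with $V_i\ge V_c-o(1)$ off $D$. The maximum principle gives $u:=H_c-H\ge0$. On living patches,

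$$
u_i=\frac r{\alpha K}(V_i-V_c)^2,\qquad Q_i:=H_i[\beta\varphi(V_i)-m]=\sigma(Wu-u)_i.
$$

The ratio $Q_i/(V_i-V^*)$ lies between positive constants, and $0\le V_c-V^*\le C\mu$. From $Q_i\ge-\sigma u_i$ we get

$$
V_i\ge V_c-C\mu,\qquad a_i\le C\mu,\qquad Q_i\ge-C\mu^2. \tag{C1}
$$

Dead patches have $u_j\ge mH_c/(m+\sigma)$. Every living patch of $\mathcal I$ is within distance $b$ of one, so it has $Q_i+\sigma u_i\ge c$. Hence

$$
V_i\ge V_c+c,\qquad a_i\le-c\qquad(i\in\mathcal I\setminus D). \tag{C2}
$$

Next, $\sum_{\mathcal C}Q_i=\sigma\sum_{i\in\mathcal C,j\in\mathcal I}W_{ij}(u_j-u_i)\le C$. With Eq. (C1), this gives

$$
\sum_{\mathcal C}|V_i-V^*|\le C,\qquad \sum_{\mathcal C}u_i\le C. \tag{C3}
$$

For $\Theta\in C_c^\infty(0,1)$, put $\theta_i=\Theta(i/n)$ on $\mathcal C$ and $\theta_i=0$ on $\mathcal I$. Since $s>3$, Taylor's formula and dominated convergence give $n^2\mathcal L\theta=-\xi^2\Theta''(i/n)+o(1)$ uniformly. Also $\sum_{\mathcal I}|\mathcal L\theta|\le Cn^{2-s}$.

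For $\Theta\ge0$ it follows that $\sum\theta_iQ_i=-\langle\mathcal L\theta,u\rangle=O(n^{-2}+n^{2-s})$. Using Eq. (C1) once more,

$$
\sum_i\theta_i|V_i-V^*|=o(1/n). \tag{C4}
$$

**Step 3: resolvent bounds and continuation.** Let $\omega_0$ be the Hopf frequency of an isolated patch. We claim that $(\lambda-J)^{-1}$ is uniformly bounded for imaginary $\lambda$ tending to $0$ or $2\mathrm i\omega_0$.

Otherwise there are unit vectors $v=(x,y)$ with $(\lambda-J)v\to0$. Equations (A2) and (C1) give $Ax\to0$ and $\langle y,\mathcal My\rangle\to0$, so $\mathcal My\to0$. By Eq. (A1), both $(\lambda^2+\Omega_i^2)y_i$ and $a_iy_i$ tend to zero in norm on living patches.

But $|\lambda^2+\Omega_i^2|+|a_i|\ge c$, because small $a_i$ forces $\Omega_i$ to be near $\omega_0$. So $y\to0$ on living patches. Every dead patch has a living neighbor, so Eq. (A2) gives $y\to0$ there too. Finally $\Omega x=\lambda y+o(1)$ gives $x\to0$, a contradiction.

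Changing $m$ by $\mu$ changes the vector field by $O(\mu\sqrt N)=O(n^{-3/2})$ in norm. Its second derivatives act patch by patch and are uniformly bounded. The implicit function theorem therefore continues the state of Step 1 over $0\le\tau\le2\tau_c$, within distance $O(n^{-3/2})$. Step 2 applies along this whole branch.

**Step 4: the critical spectrum.** Let $a_*$ and $\omega_*$ be the values of $a_i$ and $\Omega_i$ at the equilibrium of an isolated patch. Then $a_*=a'\mu+O(\mu^2)$. Put $e=(1,-\mathrm i)/\sqrt2$. For $Z\in L^2(0,1)$, define

$$
(\mathcal E_nZ)_i=\sqrt n\,e\int_{(i-1)/n}^{i/n}Z\quad(i\in\mathcal C),
$$

and set $\mathcal E_nZ=0$ on $\mathcal I$.

Suppose that $(\lambda-J)v=f/n^2$, where $\lambda,v,f$ are bounded and $\operatorname{Re}\lambda\ge0$. Equations (A2) and (C1) give

$$
\sum|a_i||x_i|^2+\langle y,\mathcal My\rangle\le Cn^{-2}. \tag{C5}
$$

By Eq. (C2), the $x$ equation and Eq. (A2), the part of $v$ on $\mathcal I$ has norm $O(1/n)$.

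The linear interpolant of $\sqrt n\,y_i/H_i$ in the variable $i/n$ is thus bounded in $H^1(0,1)$, and its end values tend to zero. A subsequence converges uniformly. Since $\|\mathcal My\|=O(1/n)$, the $y$ equation gives $\Omega x=\lambda y+O(1/n)$. In particular,

$$
\|v\|_\infty\le Cn^{-1/2}. \tag{C6}
$$

If $\lambda\to\mathrm i\omega_0$, then Eqs. (C3) and (C6) give $x=\mathrm iy+o(1)$. Along the subsequence, $v=\mathcal E_nZ+o(1)$ for some $Z\in H_0^1(0,1)$.

Set $T_n=n^2(J-\mathrm i\omega_*)$, and let $T=\frac12(a'\tau+\xi^2\partial_X^2)$ with Dirichlet conditions. Then

$$
\langle n^{-1/2}\theta e,\,T_nv\rangle\to\langle T\Theta,Z\rangle. \tag{C7}
$$

Indeed, the rotation with frequency $\omega_*$ cancels $\mathrm i\omega_*$ exactly, and the terms $a_*$ and $\mathcal L$ give the two terms of $T$. The remaining coefficients are $O(|V_i-V^*|)$. By Eqs. (C4) and (C6), they contribute at most $Cn\sum|\theta_i||V_i-V^*|=o(1)$.

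For large real $z$, Eq. (A2) bounds $(z-T_n)^{-1}$ uniformly. Apply the preceding argument to $v=(z-T_n)^{-1}f$ for any bounded sequence $f$. Equation (C7) identifies $(z-T)Z$ with the weak limit of $\mathcal E_n^*f$. Since $(z-T)^{-1}$ is compact,

$$
\|(z-T_n)^{-1}-\mathcal E_n(z-T)^{-1}\mathcal E_n^*\|\to0.
$$

Eigenvalues in bounded sets therefore converge with their multiplicities and spectral projections. The eigenvalues of $J$ within $O(n^{-2})$ of $\mathrm i\omega_*$ are simple and equal to

$$
\lambda_k=\mathrm i\omega_*+\frac{a'\tau-\pi^2k^2\xi^2}{2n^2}+o(n^{-2}),\qquad k=1,2,\dots \tag{C8}
$$

It remains to exclude other unstable eigenvalues. Let $v$ be a unit eigenvector with $\operatorname{Re}\lambda\ge0$ and $\operatorname{Im}\lambda\ge0$. Equation (C5) gives $\|y\|\ge c$ and $(\lambda^2+\Omega^2)y\to0$. With Eqs. (C3) and (C6), this gives $\lambda\to\mathrm i\omega_0$, so $\|Z\|=1$. Choosing $\Theta$ with $\langle\Theta,Z\rangle\ne0$ in Eq. (C7) shows that $n^2(\lambda-\mathrm i\omega_*)$ is bounded.

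Thus only $\lambda_1$ and its conjugate can have nonnegative real part for $\tau\le2\tau_c$. That real part passes from negative to positive values at $\tau=\tau_c+o(1)$. Let $\mu_c$ be the largest value of $\mu$ at which it vanishes, and write $\lambda_1=\mathrm i\omega$ there.

**Step 5: supercriticality.** Put $Z_1=\sqrt2\sin\pi X$. The critical eigenvector can be chosen as $q=\mathcal E_nZ_1+o(1)$, and it obeys Eq. (C6). Since $J^{\mathsf T}=SJS$ with $S(x,y)=(x,-y)$, the adjoint eigenvector is proportional to $S\bar q$. Normalized by $\langle q^\dagger,q\rangle=1$, it also satisfies $q^\dagger=\mathcal E_nZ_1+o(1)$.

Let $F_2$ and $F_3$ be the second and third derivatives of the vector field. The cubic coefficient of the Hopf normal form is [19, Sec. 5.4]

$$
c_H=\tfrac12\big\langle q^\dagger,\ F_3(q,q,\bar q)-2F_2\big(q,J^{-1}F_2(q,\bar q)\big)+F_2\big(\bar q,(2\mathrm i\omega-J)^{-1}F_2(q,q)\big)\big\rangle .
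$$

Both forms act patch by patch. On $\mathcal C$, their coefficients differ from those of an isolated patch at $m_H$ by a sequence of bounded norm, by Eq. (C3). Equation (C6) then gives

$$
\sqrt n\,F_2(q,\bar q)=n^{-1/2}Z_1(i/n)^2F_2^0(e,\bar e)+o(1)
$$

in norm, where the superscript $0$ refers to the isolated patch and $Z_1=0$ on $\mathcal I$. The same holds for $F_2(q,q)$.

On such slowly varying vectors, $J$ acts as the isolated Jacobian up to $o(1)$. By Step 3, both resolvents may therefore be replaced by their isolated counterparts. Using Eq. (C6) for the remaining products,

$$
n\,c_H\to c_H^0\int_0^1Z_1^4\,dX=\tfrac32c_H^0 .
$$

The first Lyapunov coefficient of the isolated Rosenzweig–MacArthur oscillator is strictly negative [19, Example 3.1]. Hence $\operatorname{Re}c_H<0$ for large $N$.

**Step 6: the orbit.** For $\mu$ slightly above $\mu_c$, we have $\operatorname{Re}\lambda_1>0$ and $\operatorname{Re}c_H<0$, and all noncritical eigenvalues are stable. On the center manifold, the radial normal form is

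$$
\dot\rho=\rho[\operatorname{Re}\lambda_1+\operatorname{Re}c_H\,\rho^2+o(\rho^2)].
$$

Its return map has a small attracting fixed point. This gives an exponentially stable cycle whose leading term is proportional to $\operatorname{Re}(qe^{\mathrm i\omega t})$.

The remaining Floquet exponents, belonging to $V_i$ for $i\in D$, are $\alpha(H_0-\langle H_i\rangle)/B<0$. The cycle is therefore stable in the full phase space.

Property (i) follows from the uniform convergence in Step 4, since $H_i\to H_c$ away from the ends of $\mathcal C$ by Eq. (C4). Property (ii) follows from Eqs. (C2) and (C4). ∎
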